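\documentclass[leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\MOM}{\mathrm{MoM}}
\newcommand{\MQMS}[1]{\ensuremath{\mathrm{MQMS}_{#1}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{A Short Proof of the Worst-Case Bound for\\
Median-of-Medians QuickMergesort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Median-of-medians QuickMergesort is a practical in-place sorting algorithm due
to Edelkamp and Wei\ss. They showed that, with undersampling factor $11/5$, it
needs at most $n\log n+1.59n+\Oh(n^{0.8})$ comparisons. Their analysis
approximates the cost of imbalanced merging, estimates the error of this
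approximation, and locates the worst pivot with the help of a computer.

We give a short proof that can be checked by hand. The bound follows by
induction from the concavity of a single function, which leaves only two pivots
to examine: the median and the most extreme one. The error term improves to
$\Oh(1)$, and the same argument applies to every undersampling factor.

\smallskip\noindent
\textbf{keywords:} in-place sorting, QuickMergesort, worst-case analysis,
concavity
\end{abstract}

\section{Introduction}

Mergesort sorts $n$ elements with at most $n\log n-0.91n+1$ comparisons, which
is close to the lower bound $\log n!\approx n\log n-1.44n$. Its drawback is a
buffer of linear size. There are in-place algorithms with even fewer
comparisons, notably Reinhardt's \cite{Rei92}, but they are considerably more
involved.

QuickMergesort \cite{EW14,EWW20} finds the buffer inside the input. It
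partitions the array as Quicksort does, and one side serves as buffer while
Mergesort sorts the other. For a worst-case guarantee the pivot must not be too
far from the median. Edelkamp and Wei\ss\ ensure this with the median-of-medians
algorithm \cite{BFPRT73}. Their first version needs at most $n\log n+16.1n$
comparisons \cite{EW18}. In \cite{EW19} they add a space-saving merge from
\cite{Rei92} and select the pivot from only $n/\theta$ elements
(\emph{undersampling}). The main result of that paper
\cite[Thm.~3.4]{EW19} is that, for $\theta=11/5$, the algorithm runs in
$\Oh(n\log n)$ time with at most $n\log n+1.59n+\Oh(n^{0.8})$ comparisons.

The analysis has to weigh two effects. A central pivot leaves a large recursive
call, which pays for pivot selection again. An extreme pivot leaves a small
buffer, which forces imbalanced merges. In \cite{EW19} the cost of these merges
is summed explicitly and replaced by a smooth function, and a separate lemma
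bounds the error. The main recurrence is then solved for a fixed splitting
ratio, and the solution is maximized over this ratio numerically. The authors
expect the maximum to lie at an end of the admissible range in general, but
state that they have no formal proof. They also cite a MathOverflow discussion
that treats a slightly different function analytically; we know it only through
their description.

\paragraph{Contribution.}
We prove the theorem for the same algorithm, with error term $\Oh(1)$
(Theorem~\ref{thm:main}). We neither sum nor approximate the cost of imbalanced
merging, and we do not solve the main recurrence. Instead, we show directly from
the recursive description of that cost that the slack in the induction step is a
\emph{concave} function of the ratio of the two sides. Hence it suffices to check
the ratios $1$ and $10$, and the second check is the inequality
$11^{11}>2^{38}$. The induction also allows the ratio to change from one
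recursive call to the next. The same argument gives an explicit bound for
every $\theta$ (Theorem~\ref{thm:general}).

The algorithm, its recurrences and the expectation that the two extreme cases
are decisive all come from \cite{EW19}. Using a second derivative to reduce an
induction step to the extreme splits is a textbook device, familiar from the
worst case of Quicksort \cite[Sec.~7.4.1]{CLRS09}. What we add is the
observation that it applies to the unapproximated recurrence for imbalanced
merging. We use none of the lemmas of \cite{EW19}.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects what we need about merging and selection.
Section~\ref{sec:main} describes the algorithm and analyzes its worst case.

\section{Preliminaries}\label{sec:prelim}

All logarithms are to base $2$. Medians of three and of five elements are
computed with three and seven comparisons, respectively. The
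\emph{pseudomedian} of nine (fifteen) elements is the median of the medians of
three (five) disjoint triples. Thus it costs $12$ ($22$) comparisons. Counting
the pseudomedian itself, at least $4$ ($6$) elements of its group are less than
or equal to it, and at least as many are greater than or equal to it.

As in the comparison counts of \cite{EW19}, the elements are distinct. We use
this only for the guaranteed sizes of the two sides of a partition. (The
additional partitioning pass suggested in \cite{EW19} for inputs with many equal
elements is counted neither in the recurrences there nor in ours.)

\subsection{Mergesort with a buffer}\label{sec:merge}

In the worst case, top-down Mergesort performs
$T_{\MS}(n)=n\ceil{\log n}-2^{\ceil{\log n}}+1$ comparisons
\cite[Sec.~5.3.1]{Knu98}. With $t=2^{\ceil{\log n}}/n$ this equals
$n\log n-(t-\log t)n+1$. Since $t-\log t$ is minimal at $t=\log e$, we have
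\begin{equation}\label{eq:ms}
  T_{\MS}(n)\le n\log n-\kappa n+1,
  \qquad\text{where }\kappa=\log e-\log\log e=0.9139\ldots
\end{equation}

A \emph{buffer} is a block of array cells whose contents may be permuted but are
never compared. Reinhardt's procedure \cite{Rei92} merges two sorted runs of
total length $\ell$ in linear time and with at most $\ell-1$ comparisons. It
needs only a buffer of size $m$, provided that the shorter run has at most $2m$
elements.

We recall how this works. A run of at most $m$ elements can be swapped into the
buffer and merged as usual. Otherwise, regard the buffer, the longer run and the
shorter run as consecutive blocks. Merge from the left until the output reaches
the unread part of the longer run. By then, $m$ elements of the shorter run have
been output. The cells they vacated leave enough room for the at most $m$
remaining ones, so the merge can be completed from the right.

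\subsection{The median-of-medians algorithm}\label{sec:mom}

For selection, \cite{EW19} uses the repeated step variant \cite{CD15} of the
median-of-medians algorithm. Inputs of bounded size are handled by any method.
Otherwise, to find the $k$-th of $n$ elements, form $s=\floor{n/9}$ groups of
nine and recursively select the median $p$ of their pseudomedians. Compare the
other $n-s$ elements with $p$ and continue on the side that contains the $k$-th
element. At the end, the array is partitioned around the selected element.
In the \emph{adaptive} version of \cite{EW19}, $p$ is the $\ceil{k/4}$-th
pseudomedian if $k\le 2n/9$, and symmetrically for $k$ near $n$.

Let $T_{\MOM}(n)$ be the largest number of comparisons of either version on at
most $n$ elements. The following bound is known \cite{Ale17,CD15,EW19}. We need
only a weak error term, which allows a quick proof.

\begin{lemma}\label{lem:mom}
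The selection algorithm runs in linear time, and $T_{\MOM}(n)\le 20n+o(n)$.
\end{lemma}

\begin{proof}
If $p$ is the median of the pseudomedians, then either side misses four elements
from each of at least $s/2$ groups. In the adaptive case with $k\le 2n/9$, at
least $k$ elements are $\le p$, so the search can only continue on the left.
That side misses four elements from each of
$s-\ceil{k/4}+1\ge s/2-\Oh(1)$ groups. The case of large $k$ is symmetric. Hence
the search continues on at most $n-2s+\Oh(1)$ elements. The pseudomedians and
the partition cost $12s+(n-s)\le 20n/9$ comparisons. So, for a constant $a$ and
all large $n$,
\[
  T_{\MOM}(n)\le T_{\MOM}(\floor{n/9})+T_{\MOM}(\floor{7n/9}+a)+\tfrac{20}{9}n .
\]
As $\frac19+\frac79<1$, the usual induction gives $T_{\MOM}(n)=\Oh(n)$, and
likewise for the running time. Thus $L=\limsup T_{\MOM}(n)/n$ is finite. The
recurrence yields $L\le\frac89L+\frac{20}{9}$, that is, $L\le 20$.
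\end{proof}

\section{Median-of-Medians QuickMergesort}\label{sec:main}

\subsection{The algorithm}\label{sec:alg}

Fix an undersampling factor $\theta\ge1$. The algorithm \MQMS{\theta} of
\cite{EW19} sorts arrays of bounded size by any method. On a larger array of $n$
elements it does the following.
\begin{enumerate}
\item Form $s=\frac{n}{15\theta}+\Oh(1)$ disjoint groups of fifteen elements and
  compute their pseudomedians.
\item Select the median of the pseudomedians as in Section~\ref{sec:mom}. This
  is the pivot.
\item Partition the array by comparing the other $n-s$ elements with the pivot.
  Let $\ell\ge m$ be the sizes of the two sides, so that $\ell+m=n-1$.
\item Sort the larger side, using the smaller one as buffer. If $\ell\le4m$, use
  top-down Mergesort. Otherwise, sort $2m$ of the elements with Mergesort, sort
  the other $\ell-2m$ by applying this step recursively, and merge the two runs.
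\item Sort the smaller side recursively with \MQMS{\theta}.
\end{enumerate}

Every merge in Step~4 involves a run of at most $2m$ elements, so the buffer
suffices. By Lemma~\ref{lem:mom}, the number of comparisons in Steps~1--3 is at
most
\begin{equation}\label{eq:pivot}
  22s+T_{\MOM}(s)+(n-s)\le\Bigl(1+\frac{41}{15\theta}\Bigr)n+o(n).
\end{equation}
At least $s/2$ groups contain six elements less than or equal to the pivot, and
the same holds for greater or equal. Therefore $m\ge3s-1$, and
\begin{equation}\label{eq:ratio}
  1\le \ell/m\le 5\theta-1+o(1).
\end{equation}
In particular, Step~4 makes only $\Oh(1)$ calls to Mergesort and $\Oh(1)$
further merges. So Steps~1--4 take $\Oh(n\log n)$ time. Since $m\le n/2$, the
whole algorithm takes $\Oh(n\log n)$ time as well.

\subsection{Imbalanced merging}\label{sec:imbalanced}

Let $B(\ell,m)$ be the worst-case number of comparisons of Step~4. We measure
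lengths in units of the buffer size and define, for real $y\ge1$,
\[
  b(y)=\begin{cases}
    y\log y & \text{if } y\le4,\\
    b(y-2)+y+2 & \text{if } y>4.
  \end{cases}
\]

\begin{lemma}\label{lem:buffer}
For $\ell\ge m\ge1$ we have
$B(\ell,m)\le \ell(\log m-\kappa)+m\,b(\ell/m)+1$.
\end{lemma}

\begin{proof}
Let $y=\ell/m$. For $\ell\le4m$ this is \eqref{eq:ms}. For $\ell>4m$, induction
on $\ell$ and \eqref{eq:ms} give
\begin{align*}
  B(\ell,m)&\le B(\ell-2m,m)+T_{\MS}(2m)+\ell-1\\
  &\le \ell(\log m-\kappa)+m\,\bigl(b(y-2)+2+y\bigr)+1. \qedhere
\end{align*}
\end{proof}

The induction for the whole algorithm compares $b(y)$ with $(y+1)\log(y+1)$.
Both functions are convex, but their difference is concave. This is the key to
the proof.

\begin{lemma}\label{lem:concave}
The function $h(y)=(y+1)\log(y+1)-b(y)$ is concave on $[1,\infty)$.
\end{lemma}

\begin{proof}
At $y=4$ the two branches of $b$ have the same value $8=b(2)+6$ and the same
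slope $\log(4e)=\log(2e)+1$. By the recursion, $b$ is therefore continuously
differentiable everywhere. For $y\notin\{4,6,8,\dots\}$, let $r\le y$ be the
argument at which the recursion for $b(y)$ stops. The recursion adds only
affine terms, so $b''(y)=(\log e)/r$ and
\[
  h''(y)=\Bigl(\frac1{y+1}-\frac1r\Bigr)\log e<0 .
\]
Hence $h'$ is continuous and decreasing.
\end{proof}

\subsection{\texorpdfstring{The worst case for $\theta=11/5$}{The worst case for theta = 11/5}}
\label{sec:worst}

Let $\theta=11/5$. By \eqref{eq:ratio}, the relevant ratios are
$1\le y\le10+o(1)$. We evaluate $h$ at the two ends. First, $h(1)=2$. Second,
$b(10)=8+8+10+12=38$, so
\[
  h(10)=11\log11-38>0,
\]
because $11^{11}=285\,311\,670\,611>274\,877\,906\,944=2^{38}$. Thus the
inequality
\begin{equation}\label{eq:line}
  h(y)\ge\frac{9-y}{4}
\end{equation}
holds at $y=1$, and it holds strictly at $y=10$. By continuity it holds at
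$10+\delta$ for some $\delta>0$. By Lemma~\ref{lem:concave} it holds on all of
$[1,10+\delta]$.

The coefficient in \eqref{eq:pivot} is $\frac{74}{33}<\frac94$. So there is an
$n_0$ such that, for every input of size $n\ge n_0$, Steps~1--3 use at most
$\frac94(n-1)-1$ comparisons and yield $m\ge1$ and $\ell/m\le10+\delta$.

Let $T(n)$ be the worst-case number of comparisons of \MQMS{11/5}, and let
$c=\frac52-\kappa$. Choose $D$ such that
\begin{equation}\label{eq:claim}
  T(n)\le n\log n+cn+D
\end{equation}
for $1\le n<n_0$. We prove \eqref{eq:claim} for $n\ge n_0$ by induction. Take a
worst-case input, and write $N=\ell+m=n-1$ and $y=\ell/m$. Since $N=m(y+1)$, the
definition of $h$ says that $N\log m+m\,b(y)=N\log N-m\,h(y)$. Hence,
\begin{align*}
  T(n)&\le \tfrac94N-1+B(\ell,m)+T(m)\\
  &\le \tfrac94N+N\log m+m\,b(y)-\kappa\ell+cm+D
     &&\text{(Lemma~\ref{lem:buffer}, induction)}\\
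  &= N\log N+\tfrac94N-m\,h(y)-\kappa\ell+cm+D\\
  &\le N\log N+\tfrac94(\ell+m)-\tfrac14(9m-\ell)-\kappa\ell+cm+D
     &&\text{(by \eqref{eq:line})}\\
  &= N\log N+cN+D .
\end{align*}
As $N<n$, this establishes \eqref{eq:claim}. Finally, $c<1.587$. Together with
the time bound from Section~\ref{sec:alg}, we obtain the result of
\cite[Thm.~3.4]{EW19} with a smaller error term.

\begin{theorem}\label{thm:main}
\MQMS{11/5} sorts $n$ elements in $\Oh(n\log n)$ time with at most
$n\log n+1.59n+\Oh(1)$ comparisons.
\end{theorem}

\subsection{Other undersampling factors}

The particular numbers entered only through the two ends of the range
\eqref{eq:ratio}. For arbitrary $\theta\ge1$, let $C=1+\frac{41}{15\theta}$ and
$Y=5\theta-1$. The least $K$ for which $h(y)\ge C(y+1)-Ky$ holds at both $y=1$
and $y=Y$ is
\[
  K_\theta=\max\Bigl\{\frac{82}{15\theta},\;
  \frac{5\theta+41/3-h(5\theta-1)}{5\theta-1}\Bigr\}.
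\]
Fix $\varepsilon>0$. The inequality
$h(y)\ge(C+\varepsilon)(y+1)-(K_\theta+3\varepsilon)y$ is strict at both points.
By continuity and Lemma~\ref{lem:concave}, it holds on $[1,Y+\delta]$ for some
$\delta>0$. Multiplied by $m$, it reads
$(C+\varepsilon)N-m\,h(y)\le(K_\theta+3\varepsilon)\ell$. Thus, for $n_0$ large
enough, the induction of Section~\ref{sec:worst} goes through with
$C+\varepsilon$ in place of $\frac94$ and with $c=K_\theta+3\varepsilon-\kappa$.
Since $\varepsilon$ was arbitrary, we have shown:

\begin{theorem}\label{thm:general}
For every fixed $\theta\ge1$, \MQMS{\theta} uses at most
$n\log n+(K_\theta-\kappa)n+o(n)$ comparisons.
\end{theorem}

Since $h(4)$ and $h(10)$ are positive, the first entry of the maximum is the
larger one for $\theta=1$ and for $\theta=11/5$. The linear coefficients are
then $\frac{82}{15}-\kappa<4.56$ and $\frac{82}{33}-\kappa<1.571$, compared with
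$4.57$ and $1.59$ in \cite[Thms.~3.2 and~3.4]{EW19}.

\section{Conclusion}

The worst-case analysis of median-of-medians QuickMergesort reduces to one
concavity statement and two evaluations. For every undersampling factor, the
bound is determined by the median and by the most extreme admissible pivot, as
Edelkamp and Wei\ss\ expected for their approximate cost function. Our argument
gives upper bounds only. It does not settle the question, raised in
\cite{EW19}, whether actual inputs attain them.

\end{document}
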